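\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ka}{K_{\mathrm{a}}}
\newcommand{\Kb}{K_{\mathrm{b}}}
\newcommand{\Kc}{K_{\mathrm{c}}}
\newcommand{\Kd}{K_{\mathrm{d}}}
\newcommand{\Ga}{\mathbb G_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb G_{\mathrm{m}}}
\newcommand{\sm}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

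\begin{document}
\title[Derivatives and semilinear representations]{Derivative functors, and representations of infinite symmetric groups over fields of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be an infinite set, and $K$ be the field of those rational functions in variables labeled by $\Psi$ that are invariant under a diagonalizable group, the translation group, the affine group or $\PGL_2$. Rovinsky has described the simple and the injective smooth $K$-semilinear representations of the symmetric group $\Sy_\Psi$ (for $\PGL_2$, in part), field by field, by means of partial fraction decompositions.

We give a short self-contained proof of this description. Induction from the stabilizer of a finite subset has an exact left adjoint, which reduces the problem to finite-dimensional representations. These come from the representations of the algebraic group. The argument also completes the list of simple objects over the cross-ratio field, and corrects the description in a few exceptional cases.
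\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and goals}
By Hilbert's Theorem 90 in the form of Speiser \cite{Speiser}, if a finite group acts faithfully on a field then all its semilinear representations over this field are trivial. For an infinite symmetric group this fails, and one asks instead for the simple and the indecomposable injective representations. For the field of all rational functions in permuted variables, the answer is given in \cite{H90,NS} and \cite[Theorem 6.1]{Lueroth}. The main result of \cite{R}, stated there as Theorems 1.7--1.10, treats four families of fields of invariants.

Our goal is a simpler proof of that result, over any ground field. No result on infinite symmetric groups from the above papers is assumed.

\subsection{Basic notation}
\subsubsection{Groups and categories}
Let $\Psi$ be an infinite set and $G:=\Sy_\Psi$. The letters $x,y,z$ denote distinct elements of $\Psi$, while $I,J,T$ denote finite subsets. We write $G_J=\Sy_{\Psi\sm J}$ and $N_J=\Sy_J\times G_J$ for the pointwise and the setwise stabilizers of $J$. An action is {\sl smooth} if each element is fixed by some $G_J$. For a smooth $G$-set $M$ and any $\Psi'\subseteq\Psi$, set
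\[M_{\Psi'}:=\bigcup_{I\subseteq\Psi'}M^{G_I},\qquad\text{so that }M_J=M^{G_J}.\]
Braces around one-element sets are omitted.

For a field $K$ with a smooth $G$-action and an open subgroup $U$, let $K\langle U\rangle$ be the skew group ring, and $\Sm_K(U)$ be the Grothendieck category of smooth $K\langle U\rangle$-modules. For a smooth $U$-set $X$, the object with basis $X$ is denoted by $K\langle X\rangle$. An injective hull of $M$ is denoted by $E(M)$. An object is {\sl locally finite} if it is a sum of subobjects finite-dimensional over $K$.

The group $\Pic_K$ consists of the classes of invertible (i.e.\ one-dimensional) objects of $\Sm_K(G)$. It acts by tensor product on the {\sl Gabriel spectrum} $\Spec_K$. The points of this space are the classes of indecomposable injectives. Its basic open sets are $\{P\mid\Hom(X,P)=0\}$ for finitely presentable $X$.

\subsubsection{The fields}
Let $F|k$ be a regular field extension of characteristic $p\ge0$, and $F_\Psi$ be the fraction field of $\bigotimes_{k,\,u\in\Psi}F$. Let $S$ be a finite set, non-empty if $F=k$, and
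\[L:=F_\Psi(u_s\mid u\in\Psi,\ s\in S).\]
The field $L_J$ is the one built in the same way from $J$ in place of $\Psi$. Indeed, the fields built from $I$ and $I'$ are linearly disjoint over the one built from $I\cap I'$, and a $G_J$-fixed element lies in two such fields with $I\cap I'=J$. In particular, $L^G=k$.

For $\lambda\in\Xi:=\mathbb Z^S$, set $u^\lambda:=\prod_su_s^{\lambda_s}$. For a subgroup $\Gamma\subseteq\Xi$, set
\[\Ka:=F_\Psi(u^\gamma,\ u_s/v_s\mid u,v\in\Psi,\ s\in S,\ \gamma\in\Gamma).\]
Thus $\Ka=L$ if $\Gamma=\Xi$. For the remaining three fields we take $\#S=1$ and write $u$ for $u_s$:
\[\Kb:=F_\Psi(u-v),\qquad\Kc:=F_\Psi\Bigl(\frac{u-v}{u-w}\Bigr),\qquad
\Kd:=F_\Psi\Bigl(\frac{(t-u)(v-w)}{(u-v)(w-t)}\Bigr),\]
where $t,u,v,w$ run over distinct elements of $\Psi$. To these three fields we attach the $k$-groups $H=\Ga$, $\Ga\rtimes\Gm$ and $\PGL_2$, respectively. The $G$-action on all four fields is faithful.

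\subsection{Results}
\begin{theorem}[Finite-dimensional objects and Picard groups]\label{T-fd}\leavevmode
\begin{enumerate}
\item The objects $x^\lambda\Ka\subseteq L$ are injective, any finite-dimensional object of $\Sm_{\Ka}(G)$ is a direct sum of them, and $\lambda\mapsto x^\lambda\Ka$ induces $\Xi/\Gamma\cong\Pic_{\Ka}$.
\item For $K\in\{\Kb,\Kc,\Kd\}$, there is a natural tensor equivalence from the finite-dimensional rational representations of $H$ to the finite-dimensional objects of $\Sm_K(G)$. One has $\Pic_{\Kb}=\Pic_{\Kd}=0$, while $\Pic_{\Kc}\cong\mathbb Z$ is generated by $(x-y)\Kc\cong\Omega^1_{\Kc|\Kd}$.
\end{enumerate}
\end{theorem}

Set $P_n:=E(K\langle\binom\Psi n\rangle)$, where $\binom\Psi n$ is the set of $n$-element subsets. For $K=\Kc$ and $m\in\mathbb Z$, set $P_{n,m}:=(x-y)^mK\otimes_KP_n$. The {\sl level} of an object is introduced in Definition~\ref{level}.

\begin{theorem}[Points of the spectra]\label{T-points}
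In {\rm(1)--(3)}, let $K\in\{\Ka,\Kb,\Kc\}$.
\begin{enumerate}
\item Each point of $\Spec_K$ has finite level, and the points of level $n$ form the $\Pic_K$-orbit of $P_n$. This orbit is free if $n=0$, and also if $K=\Kc$ and $n=1$. It consists of two points if $K=\Kc$, $F=k$, $n=2$ and $p\neq2$. Otherwise it is a single point.
\item The object $P_0$ is $\Ka$, $\Kb[x]$ or $\Kc[\frac{x}{x-y}]$, respectively. The object $\Kb[x]$ is not noetherian, and it is artinian exactly when $p=0$.
\item For $n\ge1$ the object $P_n$ is noetherian. It equals $K\langle\binom\Psi n\rangle$, unless $K\in\{\Kb,\Kc\}$, $F=k$ and $n=p=2$. In that case $P_2=K\langle\{\{1,2\}\hookrightarrow\Psi\}\rangle$.
\item The object $\Kd\langle\{\{1,2,3\}\hookrightarrow\Psi\}\rangle$ is injective. For $n\ge4$, the object $\Kd\langle\binom\Psi n\rangle$ fails to be injective exactly when $F=k$, $p=2$ and $n=4$.
\item For each of the four fields, the objects $K\langle\binom\Psi n\rangle$ are indecomposable, and any infinite family of them generates $\Sm_K(G)$.
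\end{enumerate}
\end{theorem}

Set $e:=\frac{(x-y)(x-z)}{y-z}$ and $\mathcal J_m:=\Kd\langle G\rangle\otimes_{\Kd\langle G_x\rangle}e^m\Kd$ for $m\in\mathbb Z$.

\begin{theorem}[Simple objects]\label{T-simple}\leavevmode
\begin{enumerate}
\item Over $\Ka$, $\Kb$ and $\Kc$, all simple objects are invertible. Over $\Ka$, finite length implies semisimplicity. Over $\Kb$ with $p=0$, there is one class of indecomposable objects of each finite positive length.
\item The finite-dimensional simple objects of $\Sm_{\Kd}(G)$ correspond bijectively to the irreducible rational representations of $\PGL_2$.
\item The infinite-dimensional simple objects of $\Sm_{\Kd}(G)$ are, without repetitions, the $\mathcal J_m$ for $m>0$ and, if $F=k$, the socles of the $\mathcal J_m$ for $m\le0$. These socles have codimension $1-2m$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Closures of points]\label{T-closures}
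Let $K\in\{\Ka,\Kb,\Kc\}$. The closure of a point of $\Spec_K$ consists of this point and all points of smaller level, with the following exceptions.
\begin{enumerate}
\item If $K=\Ka$, $F=k$ and $\Gamma=0$ then $P_1$ is closed.
\item If $K=\Kc$ then $P_{1,m}$ is closed when $F=k$, and its closure is $\{P_{1,m}\}\cup\{P_{0,l}\mid l\ge m\}$ when $F\neq k$.
\item If $K=\Kc$ and $F=k$ then the closure of a point of level $2$ consists of this point and all points of level $0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
Apart from the arrangement, these statements differ from \cite[Theorems 1.7--1.10]{R} as follows.
\begin{enumerate}
\item The bijection on finite-dimensional simple objects is strengthened to an equivalence of categories. The list in Theorem~\ref{T-simple}(3) is proved to be complete also for $F=k$, a case left open there.
\item The exception in Theorem~\ref{T-points}(4) is missing there. It arises because the Klein four-group fixes the cross-ratio.
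\item Theorem 1.10 of \cite{R} needs a correction: for instance, it lists the point $P_1$ over $\Kc$ both as closed and as non-closed. The closures in Theorem~\ref{T-closures} agree with those given there outside our three exceptions. A parenthetical density assertion of that theorem is corrected in Remark~\ref{density}.
\end{enumerate}
\end{remarks}

\subsubsection{The method and its sources}
In \cite{R}, the injectives are obtained by decomposing $L$ and its relatives into partial fractions and identifying each summand. This rests on the noetherian property from \cite{H90}, growth estimates and Hahn series. For $\Kd$ it is supplemented by residues and by a study of the subgroups of $\Sy_4$. None of these inputs is needed here. One adjunction lists the points of $\Spec_K$ for {\sl every} $K$ (Theorem~\ref{general}), gives the local splitting of surjections (Proposition~\ref{local}), and reduces the infinite-dimensional simple objects over $\Kd$ to the simple objects over $\Kc$.

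The ingredients have the following origins.
\begin{itemize}
\item Our functor $D_J$ is a semilinear version of the iterated difference, or derivative, functor on FI-modules \cite{DV,CE}. For FI-modules, its adjunction with induction is in \cite{Gan} and \cite[\S2.2]{CE}, and \cite{DV} describes the objects of degree $n$ modulo those of smaller degree. For $K=k(\Psi)$, the exactness of the first derivative appears in \cite[\S3]{NS}.
\item The local splitting is a theorem of \cite[\S5]{R}, which we reprove. The idea of making a local splitting global by taking constant terms is Rovinsky's \cite[\S\S5--6]{R}. So are the coordinates in Lemma~\ref{restriction}, the closure criterion in \S\ref{topology}, and the use of independence of characters.
\item The argument of \S\ref{PV} follows the pattern of Picard--Vessiot theory, cf.\ \cite{vdPS}.
\end{itemize}

Besides elementary facts on injective hulls and linear algebraic groups, we use three classical results. Let a group $U$ act on a field $K$, and $M$ be a $K\langle U\rangle$-module.
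\begin{itemize}
\item (Artin) The map $K\otimes_{K^U}M^U\to M$ is injective.
\item (Speiser) If $U$ is finite and acts faithfully then $M$ is a direct sum of copies of $K$.
\item (Dedekind) Distinct homomorphisms from a monoid to the multiplicative group of a field are linearly independent.
\end{itemize}

\section{Induction and derivatives}
In this section $K$ is any field with a smooth $G$-action. All statements apply equally to the symmetric groups $G_T$.

Fix a bijection $\iota\colon\Psi\to\Psi\sm T$. For $m\in M_I$, set $\iota m:=gm$, where $g\in G$ is any element agreeing with $\iota$ on $I$. This defines an isomorphism of triples
\begin{equation}\label{transport}
(G,K,M)\xrightarrow{\ \sim\ }(G_T,K_{\Psi\sm T},M_{\Psi\sm T}),
\end{equation}
functorial in $M\in\Sm_K(G)$, whose inverse is given by $\iota^{-1}$ in the same way (cf.\ \cite[Lemma 3.4]{H90}). In particular, $M\mapsto M_{\Psi\sm T}$ is exact. Note also that restriction to $G_T$ preserves finite generation, since the sets $G_T\backslash G/G_I$ are finite.

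\subsection{The adjunction}
For $V\in\Sm_K(N_J)$ and $M\in\Sm_K(G)$, set
\begin{gather*}
\Ind_JV:=K\langle G\rangle\otimes_{K\langle N_J\rangle}V=\bigoplus_{g\in G/N_J}gV\ \in\Sm_K(G),\\
D_JM:=M\Big/\sum_{x\in J}K\cdot M_{\Psi\sm x}\ \in\Sm_K(N_J).
\end{gather*}
For instance, $\Ind_JK=K\langle\binom{\Psi}{\#J}\rangle$. As usual, $\Ind_J$ is exact and left adjoint to restriction.

\begin{lemma}\label{adjunction}
The functor $D_J$ is exact and left adjoint to $\Ind_J$. Therefore, $\Ind_J$ preserves injectives.
\end{lemma}
\begin{proof}
The morphisms $M\to\Ind_JV$ are the maps $m\mapsto\sum_{g\in G/N_J}g\varphi(g^{-1}m)$, where $\varphi\colon M\to V$ is a $K\langle N_J\rangle$-morphism for which all these sums are finite. For $m\in M_I$, the set of those $gJ$ with $\varphi(g^{-1}m)\ne0$ is $G_I$-stable, so it is finite if and only if all its members are subsets of $I$. The condition on $\varphi$ is thus that $\varphi(M_I)=0$ whenever $J\not\subseteq I$, i.e.\ that $\varphi$ factors through $D_JM$.

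The functor $D_x$ is the cokernel of the map of exact functors $K\otimes_{K_{\Psi\sm x}}M_{\Psi\sm x}\to M$. This map is injective, by Artin's lemma applied to the groups $G_I$ with $x\notin I$. Hence $D_x$ is exact. For $x\notin J$, the subspace $M_{\Psi\sm x}$ does not change when $G$ is replaced by $G_J$, and it maps onto the corresponding subspace of $D_JM$. So $D_{J\cup x}=D_xD_J$, where $D_x$ is formed for the group $G_J$, and exactness follows by induction.
\end{proof}

\subsection{The level}
\begin{definition}\label{level}
An object $M$ has {\sl level} $\le n$ if $D_JM=0$ for $\#J=n+1$. Only the zero object has level $-1$.
\end{definition}

This condition passes to subobjects, quotients and sums. An object generated by $M_I$ has level $\le\#I$, so finitely generated objects have finite level. Remark~\ref{same-level} shows that this is the level used in \cite{R}.

\begin{lemma}\label{level0}
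An object has level $\le0$ if and only if it is locally finite. Consequently, $D_JM$ is locally finite if $M$ has level $\le\#J$.
\end{lemma}
\begin{proof}
A finite-dimensional $M$ has a basis in some $M_I$. Translating the basis, we may assume that $x\notin I$, so $D_xM=0$.

Conversely, let $M=KM_{\Psi\sm x}$ for all $x$. By \eqref{transport}, $M_{\Psi\sm T}\subseteq KM_{\Psi\sm(T\cup x)}$, so $M=KM_{\Psi\sm T}$ for all $T$ by induction. Hence any $m\in M_I$ lies in the span $W$ of finitely many vectors of $M_{I'}$, for some $I'$ disjoint from $I$. Choose $h_0,\dots,h_{\#I}\in G$ with pairwise disjoint $h_jI'$. For any $g\in G$, the set $gI$ misses some $h_jI'$. Then $h_j^{-1}g$ agrees on $I$ with an element of $G_{I'}$. As $G_{I'}$ preserves $W$, we get $gm\in h_jW$. So the orbit of $m$ lies in the finite-dimensional space $\sum_jh_jW$.

The last claim follows from $D_xD_J=D_{J\cup x}$, since $G_J$ has finite index in $N_J$.
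\end{proof}

\begin{lemma}\label{induced}
Let $V\in\Sm_K(N_J)$ be locally finite, and $n:=\#J$.
\begin{enumerate}
\item The counit $D_J\Ind_JV\to V$ is an isomorphism, and all non-zero subobjects of $\Ind_JV$ have level $n$.
\item If $V'$ is essential in $V$ then $\Ind_JV'$ is essential in $\Ind_JV$.
\item If $V$ is simple then all proper quotients of $\Ind_JV$ have level $<n$, and any two non-zero subobjects of $\Ind_JV$ have non-zero intersection.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{level0} for the group $G_{gJ}$, the summand $gV$ lies in $K(\Ind_JV)_{\Psi\sm x}$ for each $x\notin gJ$. So its image in $D_I\Ind_JV$ vanishes unless $I\subseteq gJ$. It follows that $\Ind_JV$ has level $\le n$, and that $V\to D_J\Ind_JV$ is surjective. The latter map is a section of the counit, so both are bijective. If $0\neq M\subseteq\Ind_JV$ then $D_JM\neq0$ by adjunction.

(2) If $M\cap\Ind_JV'=0$ then $D_JM\cap V'=0$ by exactness. So $D_JM=0$, and $M=0$.

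(3) If $M\neq0$ then $D_JM=V$, so $D_J$ kills $(\Ind_JV)/M$. By (1), no non-zero subobject of $\Ind_JV$ embeds into this quotient.
\end{proof}

\begin{theorem}\label{general}
Fix one subset $J\subset\Psi$ of each finite order. Then $(J,V)\mapsto E(\Ind_JV)$ is a bijection onto $\Spec_K$ from the set of pairs in which $V$ is a class of finite-dimensional simple objects of $\Sm_K(N_J)$. If $E(V)$ is locally finite then $E(\Ind_JV)=\Ind_JE(V)$, and this object has level $\#J$.
\end{theorem}
\begin{proof}
By Lemma~\ref{induced}(3), $E(\Ind_JV)$ is indecomposable. If two pairs give the same point then the two induced objects have a common non-zero subobject $M$. It determines the pair: $\#J$ is the level of $M$, and $V=D_JM$.

Let $P$ be an indecomposable injective, $M\subseteq P$ be a non-zero subobject of the least level $n$, and $\#J=n$. By Lemmas~\ref{level0} and \ref{induced}(1), $D_J$ turns the unit $M\to\Ind_JD_JM$ into an isomorphism. So the kernel and the cokernel of the unit have level $<n$, and the kernel is zero by the choice of $n$. Let $V\subseteq D_JM$ be a simple subobject. As $\Ind_JV$ has level $n$, it does not embed into the cokernel. Hence $M\cap\Ind_JV\neq0$, and $P\cong E(M\cap\Ind_JV)\cong E(\Ind_JV)$.

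The last claim follows from Lemmas~\ref{adjunction} and \ref{induced}.
\end{proof}

\section{Local splitting and injective objects}
In this section the $G$-action on $K$ is smooth and faithful.

\begin{proposition}\label{local}
Any surjection $\pi\colon\widetilde M\to M$ in $\Sm_K(G)$ with finitely generated $M$ splits in $\Sm_K(G_T)$ for some $T$.
\end{proposition}
\begin{proof}
We use induction on the level $n$ of $M$, for all $\Psi$ and $K$ at once. Let $M\neq0$ and $\#J=n$. The object $V:=D_JM$ is locally finite and finitely generated, so it is finite-dimensional. By Speiser's theorem, $V$ has an $\Sy_J$-fixed basis, and this basis lifts to $\Sy_J$-fixed vectors of $\widetilde M$. These vectors are fixed by $G_{J\cup T}$ for some $T$ disjoint from $J$.

Replace $G$ by $G_T$, which changes neither $D_JM$ nor the level of $M$. The lifting $V\to\widetilde M$ is now $N_J$-equivariant, so the two adjunctions give morphisms
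\[\Ind_JV\xrightarrow{\ \alpha\ }\widetilde M\xrightarrow{\ \pi\ }M\xrightarrow{\ \eta\ }\Ind_JV.\]
Their composition is adjoint to the identity of $D_J\Ind_JV=V$, so it is the identity. Hence $M\cong\Ind_JV\oplus M'$ with $M':=\ker\eta$, and $\alpha$ splits $\pi$ over the first summand. The summand $M'$ is finitely generated and $D_JM'=0$. It remains to apply the induction hypothesis to $\pi^{-1}(M')\to M'$.
\end{proof}

\begin{remark}\label{same-level}
In this proof $\Ind_JV$ is a sum of copies of $K\langle\binom{\Psi\sm T}{n}\rangle$. So, for large $T$, the restriction of $M$ to $G_T$ is a direct sum of objects $K\langle\binom{\Psi\sm T}{s}\rangle$, and $n$ is the largest $s$ that occurs. This is the description of the level in \cite[\S5]{R}.
\end{remark}

\begin{corollary}\label{noetherian}
Any finitely generated object of $\Sm_K(G)$ is noetherian, and so finitely presentable.
\end{corollary}
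\begin{proof}
Each of its subobjects is a direct summand over some $G_T$, hence is finitely generated.
\end{proof}

\begin{corollary}\label{criterion}
An object $Q$ is injective if, for each $T$, there is a $K_{\Psi\sm T}\langle G_T\rangle$-linear retraction $\rho_T\colon Q\to Q_{\Psi\sm T}$.
\end{corollary}
\begin{proof}
Let $Q\subseteq M\subseteq E(Q)$ with $M/Q$ finitely generated. By Proposition~\ref{local}, there is a $K\langle G_T\rangle$-linear retraction $\varphi\colon M\to Q$. Then $\rho_T\varphi$ retracts $M_{\Psi\sm T}$ onto $Q_{\Psi\sm T}$. By \eqref{transport}, $Q$ is a direct summand of $M$ in $\Sm_K(G)$, so $M=Q$.
\end{proof}

\section{Hilbert's theorem 90 and finite-dimensional objects}
From now on $K$ is one of the four subfields of $L$. A $K$-linear map from a $K$-line $\mathcal L\subseteq L$ to $L$ is multiplication by an element of $L$. So, if $\mathcal L$ is stable under a subgroup $U\subseteq G$,
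\begin{equation}\label{lines}
\Hom_{K\langle U\rangle}(\mathcal L,L)=L^U.
\end{equation}
In particular, distinct $G$-stable lines in $L$ are not isomorphic.

\subsection{Coefficient maps}
Fix a transcendence basis $B$ of $F|k$, and a basis $(f_i)$ of $F$ over $k(B)$ containing $1$. Let $z\in\Psi$, identify $F$ with its $z$-th copy, and set $L':=L_{\Psi\sm z}$. The domain $F\otimes_{k(B)}L'(B,z_s\mid s\in S)$ is algebraic over a field, so it is a field. Thus,
\[L=\bigoplus_if_i\,L'(B,z_s\mid s\in S).\]
Order the variables $B\sqcup\{z_s\}$ totally, with the $z_s$ largest. A rational function involves only finitely many of them. Expand it in a Laurent series at infinity in the largest one, then expand the coefficients in the next one, and so on. For each $i$ and each Laurent monomial in these variables, we get a {\sl coefficient map} $L\to L'$.

These maps are $L'\langle G_z\rangle$-linear, and their common kernel is zero. For any field $k\subseteq R\subseteq L'$, they send the field generated by $R$, $F$ and the $z_s$ to $R$. The coefficient of $1$ is a retraction $\rho_z\colon L\to L'$.

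Composing such maps over all $z\in T$, in a fixed order, we get $L_{\Psi\sm T}\langle G_T\rangle$-linear coefficient maps $L\to L_{\Psi\sm T}$ with zero common kernel. One of them, the composition $\rho_T$ of the $\rho_z$, is a retraction.

\begin{proposition}\label{Q}
For $K=\Ka,\Kb,\Kc$, set $Q:=K$, $K[x]$, $K[\frac{x}{x-y}]$, respectively. Then $Q$ is a locally finite injective object of $\Sm_K(G)$. For $K=\Ka$, each coefficient map $L\to L_{\Psi\sm T}$ sends $K$ into a line $x^\lambda K$.
\end{proposition}
\begin{proof}
The $K$-algebra $Q$ is generated by the $G$-stable subspace $K$, $K+Kx$ or $K+K\frac{x}{x-y}$. So it is locally finite and independent of $x,y$. By Corollary~\ref{criterion}, it is injective once $\rho_z(Q)\subseteq Q$ for all $z$. We take $x,y\neq z$. By $L'$-linearity, it then suffices to check that $\rho_z(K)\subseteq Q$.

Let $K'\subseteq L'$ be the field defined in the same way as $K$, but from $\Psi\sm z$. If $K=\Ka$ then $K=\bigoplus_if_iK'(B,z_s/x_s\mid s\in S)$. So, for an element of $K$, the coefficient of a monomial whose $z$-part is $z^\lambda$ lies in $x^{-\lambda}K'$. This gives both claims for $\Ka$.

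In the other two cases $K=\bigoplus_if_iK'(B,\tau)$, with $\tau=z-x$ and $\tau=\frac{z-x}{x-y}$, respectively. A rational function of $\tau$ is the sum of a polynomial in $\tau$ and of a function vanishing at infinity. Its constant term with respect to $z$ is the value of this polynomial at $z=0$. Hence $\rho_z(K)\subseteq K'[\tau|_{z=0}]\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-fd}(1)]
Let $K=\Ka$. The lines $x^\lambda K$ are twists of the injective object $K$, so they are injective. Let $V$ be a finite-dimensional simple object, and $G_T$ fix a basis of $V$. Some coordinate function $\varphi\colon V\to K$ is non-zero on $V_{\Psi\sm T}$. Its composition with a suitable coefficient map is a non-zero $K_{\Psi\sm T}\langle G_T\rangle$-morphism $V_{\Psi\sm T}\to(x^\lambda K)_{\Psi\sm T}$. By \eqref{transport}, $V\cong x^\lambda K$. As these simple objects are injective, all finite-dimensional objects are semisimple.

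By \eqref{lines}, $x^\lambda K\cong K$ if and only if $x^\lambda\in K$. This means that $\lambda\in\Gamma$, because the $x_s$ are algebraically independent over $F_\Psi(u_s/x_s\mid u,s)$, and $K$ is generated over this field by the $x^\gamma$.
\end{proof}

In particular ($\Gamma=\Xi$), any finite-dimensional object of $\Sm_L(G)$ is isomorphic to some $L^d$.

\subsection{Representations of \texorpdfstring{$H$}{H}}\label{PV}
For $K=\Kb,\Kc,\Kd$, set $r=1,2,3$, respectively. Let $\theta\in H(L)$ be the unique transformation of $\mathbb P^1$ sending the first $r$ of the points $0,1,\infty$ to the first $r$ of the points $x,y,z$. For the remaining $u\in\Psi$, the element $\theta^{-1}(u)$ is, respectively, $u-x$, $\frac{u-x}{y-x}$, or a cross-ratio. These elements generate $K$ over $F_\Psi$, since the generators of $K$ are unchanged when all $u$ are replaced by $\theta^{-1}(u)$.

Counting transcendence degrees for finite subsets of $\Psi$, we see that the first $r$ of $x,y,z$ are algebraically independent over $K$. They generate $L$ over $K$. In other words, $L$ is the function field of $H_K$, and $\theta$ is the generic point.

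For $g\in G$, the transformation $\theta^{-1}g(\theta)$ sends the first $r$ of $0,1,\infty$ to $K$-points, so it belongs to $H(K)$. Hence, for a finite-dimensional rational representation $W$ of $H$, the subspace
\[\Theta(W):=\theta(K\otimes_kW)\subseteq L\otimes_kW\]
is $G$-stable and independent of $x,y,z$. Here $G$ acts trivially on $W$. Clearly, $\Theta$ is a tensor functor, and $L\otimes_K\Theta(W)=L\otimes_kW$.

\begin{proof}[Proof of Theorem~\ref{T-fd}(2)]
A morphism $\Theta(W)\to\Theta(W')$ extends to an $L\langle G\rangle$-morphism $L\otimes W\to L\otimes W'$. As $L^G=k$, the latter comes from a $k$-linear map $\varphi\colon W\to W'$. Such a map sends $\Theta(W)$ to $\Theta(W')$ if and only if $\theta^{-1}\varphi\theta$ is defined over $K$. This says that $h\mapsto h^{-1}\varphi h$ is constant on $H_K$, i.e.\ that $\varphi$ is $H$-equivariant. So $\Theta$ is fully faithful.

Let $V$ be an object of dimension $d$. As $L\otimes_KV\cong L^d$, we may write $V=\Phi K^d\subseteq L^d$, where $\Phi\in\GL_d(L)$ and $g(\Phi)\in\Phi\GL_d(K)$ for all $g\in G$. We regard $\Phi=\Phi(\theta)$ as a rational function on $H_K$.

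Let $h$ be a generic point of $H$ over $L$, fixed by $G$. The field $L(h)$ is generated over $L$ by $r$ independent $G$-fixed variables, so $L(h)^G=k(h)$. (Adjoin one variable at a time, and write a fraction in lowest terms with monic denominator.) The embedding $L\to L(h)$ over $F_\Psi$ given by $u\mapsto h(u)$ commutes with $G$, is identical on $K$, and sends $\theta$ to $h\theta$. Therefore the matrix $\Phi(h\theta)\Phi(\theta)^{-1}$ is fixed by $G$, that is,
\[\Phi(h\theta)=R(h)\Phi(\theta)\]
for a rational $k$-map $R$ from $H$ to $\GL_d$. It follows that $R(hh')=R(h)R(h')$. The formula $R(h)=R(hh')R(h')^{-1}$, with a general $h'\in H(\bar k)$, shows that $R$ is regular at any given point. So $R$ is a rational representation. The function $R(\theta)^{-1}\Phi(\theta)$ on $H_K$ is invariant under left translations, so it belongs to $\GL_d(K)$. Thus $V=R(\theta)K^d$ is the image of $R$ under $\Theta$, and $\Theta$ is an equivalence.

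In particular, $\Pic_K$ is the character group of $H$. This group is trivial for $\Ga$ and $\PGL_2$. For the affine group it is freely generated by the slope, whose value at $\theta$ is $y-x$.

Finally, $\Kc=\Kd(\tau)$ with $\tau=\frac{z-x}{y-x}$ transcendental over $\Kd$, so $\Omega^1_{\Kc|\Kd}$ is invertible. The $F_\Psi$-derivation $\partial:=\sum_uu^2\partial/\partial u$ commutes with $G$, and $\partial(u-v)=(u+v)(u-v)$. So $\partial$ kills $\Kd$, and $\partial\tau=(z-y)\tau$. It therefore induces an isomorphism $\Omega^1_{\Kc|\Kd}\to(x-y)\Kc$.
\end{proof}

\begin{corollary}\label{A}
The ring $A\subset L$ of regular functions on $H_K$ is a locally finite subobject of $L$. Any object $V$ of finite dimension $d$ embeds into $A^d$, and $\dim_k\Hom(V,A)=d$.
\end{corollary}
\begin{proof}
One has $\Theta(W)\subseteq A\otimes_kW$ and $\Hom(\Theta(W),L)=\Hom_{L\langle G\rangle}(L\otimes W,L)=W^\vee$. The images of these morphisms, for all $W$, span $A$, because each regular function on $H$ is a matrix coefficient.
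\end{proof}

\section{The spectra for \texorpdfstring{$K=\Ka,\Kb,\Kc$}{K=Ka,Kb,Kc}}
\subsection{Restriction to open subgroups}
In this subsection $K=\Kd$ is also allowed.

\begin{lemma}\label{restriction}
With respect to the group $G_x=\Sy_{\Psi\sm x}$,
\begin{itemize}
\item the fields $\Ka$ and $\Kb$ are of type $\mathrm a$ with $\Gamma=\Xi$;
\item the field $\Kc$ is of type $\mathrm a$ with $\#S=1$ and $\Gamma=0$;
\item the field $\Kd$ is of type $\mathrm c$.
\end{itemize}
The new ground field $k'=K_x$ is $F_x(x^\gamma\mid\gamma\in\Gamma)$ for $\Ka$, and $F_x$ otherwise. The new regular extension is the fraction field of $k'\otimes_kF$.
\end{lemma}
\begin{proof}
For $u\neq x$, take as new variables $u_s/x_s$ for $\Ka$, $u-x$ for $\Kb$ and $\Kc$, and $u':=1/(u-x)$ for $\Kd$. The first two claims are then immediate. The last substitution preserves cross-ratios and sends $x$ to $\infty$. So the cross-ratios involving $x$ become the ratios $\frac{u'-v'}{u'-w'}$, and the others become products of two such ratios.
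\end{proof}

Set $r=1$ for $\Ka$. Thus $r=1,1,2,3$ in the cases $\mathrm{a,b,c,d}$.

\begin{proposition}\label{large}
Let $n=\#J\ge r$, and $Z$ be the kernel of the $\Sy_J$-action on $K_J$.
\begin{enumerate}
\item The functor $V\mapsto V^{G_J}$ identifies the locally finite objects of $\Sm_K(N_J)$ with the $K_J\langle\Sy_J\rangle$-modules.
\item The object $K\langle N_J/G_J\rangle$ of $\Sm_K(N_J)$ is injective and contains each finite-dimensional simple object. The object $K\langle G/G_J\rangle$ of $\Sm_K(G)$ is injective.
\item The object $K\langle\binom\Psi n\rangle$ is injective if and only if $\#Z\neq0$ in $k$.
\item The group $Z$ is trivial, except in the following cases, where $F=k$. One has $Z=\Sy_J$ for $\Kb$ with $n=p=2$, for $\Kc$ with $n=2$, and for $\Kd$ with $n=3$. For $\Kd$ with $n=4$, $Z$ is the Klein four-group.
\end{enumerate}
\end{proposition}
\begin{proof}
By repeated use of Lemma~\ref{restriction}, the $G_J$-field $K$ is of type $\mathrm a$ with $\Gamma=\Xi$. By Theorem~\ref{T-fd}(1), $K$ is injective in $\Sm_K(G_J)$, and each locally finite object there is a direct sum of copies of $K$. This gives (1).

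As $K\langle N_J/G_J\rangle$ is coinduced from $G_J$, it represents the functor $\Hom_{K\langle G_J\rangle}(-,K)$. This functor is exact, and it kills no non-zero finite-dimensional object. Since $K\langle G/G_J\rangle=\Ind_JK\langle N_J/G_J\rangle$, we get (2).

Embed $K\langle\binom\Psi n\rangle$ into $K\langle G/G_J\rangle$ by $[J]\mapsto\sum_{\sigma\in\Sy_J}[\sigma]$. The morphisms in the opposite direction are $[1]\mapsto a[J]$ with $a\in K_J$. So the embedding splits if and only if $\sum_\sigma\sigma(a)=1$ for some $a$. This sum is $\#Z$ times the trace of $a$ in the Galois extension $K_J|K^{N_J}$, whence (3).

If $F\neq k$ then $\Sy_J$ acts faithfully on $F_J$. Let $F=k$. An element of $Z$ fixes all generators of $K$ that involve only elements of $J$, so it preserves their zeros and poles. This forces it to be trivial for $\Ka$, for $\Kb$ and $\Kc$ with $n\ge3$, and for $\Kd$ with $n\ge5$. In the remaining cases with $n\ge2$, Lemma~\ref{restriction} shows that $K_J$ is $k(x-y)$ for $\Kb$ and $J=\{x,y\}$, that it is $k$ for $\Kc$ with $n=2$ and for $\Kd$ with $n=3$, and that it is generated by one cross-ratio for $\Kd$ with $n=4$. This gives (4).
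\end{proof}

\subsection{The points and the simple objects}
\begin{proof}[Proof of Theorem~\ref{T-points}]
Part (4) is contained in Proposition~\ref{large}. In part (5), indecomposability follows from Lemma~\ref{induced}(3). For $\#J\ge5$ and any $M$, Speiser's theorem shows that $M_J$ is spanned over $K_J$ by $M^{N_J}=\Hom(\Ind_JK,M)$, which gives the rest of (5).

Let $K\in\{\Ka,\Kb,\Kc\}$. By Theorem~\ref{general}, we have to list the finite-dimensional simple objects $V$ of $\Sm_K(N_J)$ for $\#J=n$, together with their injective hulls. Note that $\mathcal L\otimes\Ind_JV=\Ind_J(\mathcal L\otimes V)$ for $\mathcal L\in\Pic_K$.

{\sl The case $n=0$.} The irreducible representations of $\Ga$ and of $\Ga\rtimes\Gm$ are characters. So, by Theorem~\ref{T-fd}, $V$ is one of the lines $x^\lambda\Ka$, $\Kb$, $(x-y)^m\Kc$. By \eqref{lines}, these lines are the only finite-dimensional simple subobjects of $L$. The only one of them contained in the object $Q$ of Proposition~\ref{Q} is $K$. (For $\Kc$, the elements of $Q$ are homogeneous of degree $0$.) As $Q$ is locally finite and injective, $Q=E(K)$ and $E(V)=V\otimes Q$.

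{\sl The case $K=\Kc$, $n=1$.} By Lemma~\ref{restriction} and Theorem~\ref{T-fd}(1), the objects $V$ are the lines $(x-y)^mK$. They are injective and pairwise non-isomorphic in $\Sm_K(G_x)$. The corresponding points are $(x-y)^mK\otimes K\langle\Psi\rangle$.

{\sl The case $n\ge r$.} We apply Proposition~\ref{large}. If $Z=1$ then, by Speiser's theorem, the only $V$ is $K$, and it is a direct summand of the injective object $K\langle N_J/G_J\rangle$. This gives the single point $K\langle\binom\Psi n\rangle$.

If $Z\neq1$ then $F=k$, $J=\{x,y\}$, and $K_J\langle\Sy_J\rangle$ is the ordinary group algebra of a group of order $2$. For $p\neq2$ (so $K=\Kc$), the objects $V$ are $K$ and $(x-y)K$. Both are injective, and the generator of $\Pic_K$ interchanges them. For $p=2$, the only $V$ is $K$, and it is essential in $K\langle N_J/G_J\rangle$. So $P_2=K\langle G/G_J\rangle$.

The points of positive level are finitely generated, so they are noetherian by Corollary~\ref{noetherian}. It remains to consider $Q=\Kb[x]$. The polynomials of degree $<N$ form a strictly increasing chain of subobjects $Q_{<N}$. If $p>0$ then the classes of $x^{p^i}$ in $Q/\Kb$ are fixed by $G$ and span an infinite direct sum, so $Q$ is not artinian. If $p=0$ then the finite-dimensional representations of $\Ga$ are given by nilpotent operators. As $Q_{<N}$ has simple socle, it corresponds to a Jordan block, so its subobjects form a chain. Then the $Q_{<N}$ are the only proper subobjects of $Q$, and $Q$ is artinian.
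\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-simple}(1)]
The variables $u_s$ span a $K$-subspace of $L$ of finite dimension, namely $\sum_sKx_s$, $K+Kx$ or $Kx+Ky$. So the $K$-algebra $C$ that they generate is locally finite. Each $a\in F_J[u_s\mid u\in J,\ s\in S]$ defines a morphism $K\langle G/G_J\rangle\to C$, $[g]\mapsto g(a)$. Distinct cosets $gG_J$ give distinct embeddings of this ring into $L$. So, by Dedekind's lemma, the common kernel of these morphisms is zero.

By the preceding proof and Proposition~\ref{large}(2), each point of positive level embeds into some $\mathcal L\otimes K\langle G/G_J\rangle$ with $\mathcal L\in\Pic_K$. Hence any simple object embeds into a point of level $0$ or into some $\mathcal L\otimes C$. So it is finite-dimensional, and therefore invertible. The objects of finite length are thus finite-dimensional, and the remaining claims follow from Theorem~\ref{T-fd} and the Jordan normal form.
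\end{proof}

\subsection{Topology of the spectra}\label{topology}
We say that $P$ {\sl separates} $M$ if the common kernel of all morphisms $M\to P$ is zero. The next lemma holds for all four fields.

\begin{lemma}\label{Vandermonde}
Let $J\neq\varnothing$, and $V\in\Sm_K(N_J)$ be simple. Let $C$ be a $G$-stable $K$-subalgebra of $L$ containing an $N_J$-fixed element $t\notin k$. Let $P$ be a smooth $C\langle G\rangle$-module, torsion-free over $C$. If $\Hom(\Ind_JV,P)\neq0$ then $P$ separates $\Ind_JV$.
\end{lemma}
\begin{proof}
If $gJ\neq J$ then $N_{gJ}$ contains a transposition of an element of $J$ with an element outside $J$, so $N_J$ and $N_{gJ}$ generate $G$. As $t\notin L^G$, the elements $g(t)$ for $g\in G/N_J$ are therefore distinct.

Let $\varphi\colon V\to P$ be a non-zero, hence injective, $N_J$-morphism. For $i\ge0$, the morphism induced by $t^i\varphi$ sends $\sum_ggv_g$ to $\sum_gg(t)^i\,g\varphi(v_g)$. If all these sums vanish then all $v_g$ vanish, by the Vandermonde determinant.
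\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-closures}]
Let $P=E(M)$, where $M=\Ind_JV$ is as in Theorem~\ref{general}, and $n=\#J$. By Corollary~\ref{noetherian}, a point $P'$ lies in the closure of $P$ if and only if each non-zero finitely generated subobject of $P$ has a non-zero morphism to $P'$. As $P'$ is injective and $M$ is essential in $P$, this means that $P'$ separates $M$.

If $P'$ has level $\ge n$ then, by Lemma~\ref{induced}, any non-zero morphism $M\to P'$ is injective, which forces $P'=P$. So let $P'$ have level $<n$. Then no morphism $M\to P'$ is injective, and thus
\begin{equation}\label{few}
P'\text{ is not in the closure of }P\text{ if }\dim_k\Hom(M,P')\le1.
\end{equation}

Suppose first that $K_J\neq k$ and $(K,n)\neq(\Kc,1)$. Then $P=P_n$ is the only point of level $n$, so its closure is $\Pic_K$-stable. Also $K^{N_J}\neq k$, since $K_J|K^{N_J}$ is finite and $k$ is algebraically closed in $L$. For $m<n$, sending $[J]$ to the sum of the $m$-element subsets of $J$ gives a non-zero morphism $M\to P_m$. By Lemma~\ref{Vandermonde} with $C=K$, the closure of $P$ contains $P_m$, and hence all points of level $m$.

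By Lemma~\ref{restriction}, four cases remain.
\begin{itemize}
\item {\sl $K=\Ka$, $F=k$, $\Gamma=0$, $n=1$.} Here $\Hom(K\langle\Psi\rangle,x^\lambda K)=x^\lambda K_x=x^\lambda k$, and \eqref{few} applies.
\item {\sl $K=\Kb$, $F=k$, $n=1$.} Lemma~\ref{Vandermonde} with $C=K[x]$ and $t=x$ shows that $P_0=K[x]$ separates $K\langle\Psi\rangle$.
\item {\sl $K=\Kc$, $n=1$.} The space $\Hom(P_{1,m},P_{0,l})$ consists of the $G_x$-fixed elements of
\[(x-y)^{l-m}Q=\bigoplus_{i\ge0}x^i(x-y)^{l-m-i}K.\]
Only the summand with $i=l-m$ is trivial as a $K\langle G_x\rangle$-module. So this space is $x^{l-m}F_x$ for $l\ge m$, and zero for $l<m$. Now apply \eqref{few} if $F=k$, and Lemma~\ref{Vandermonde} with $C=K$ and $t\in F_x\sm k$ otherwise.
\item {\sl $K=\Kc$, $F=k$, $n=2$.} After twisting, we may assume that $M=K\langle\binom\Psi2\rangle$. Let $J=\{x,y\}$. The $N_J$-fixed elements of $P_{1,m}$ are the $k$-multiples of $(x-y)^m[x]+(y-x)^m[y]$, so \eqref{few} excludes all points of level $1$. The object $P_{0,l}=(x-y)^lQ$ contains a non-zero $N_J$-fixed element, namely $(x-y)^l$ for even $l$, and $(x+y)(x-y)^{l-1}$ for odd $l$. So it separates $M$, by Lemma~\ref{Vandermonde} with $C=Q$ and $t=xy/(x-y)^2$.\qedhere
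\end{itemize}
\end{proof}

\begin{remark}\label{density}
Let $K=\Ka$, $F=k$ and $\Gamma=0$. For this case \cite[Theorem 1.10(2)]{R} asserts that infinite sets of closed points are dense. What holds is that the closure of such a set contains $P_1$. Indeed, let $X$ be finitely generated with $\Hom(X,P_1)=0$. Then $D_xX$ has no quotient $K$, which is the only simple object of $\Sm_K(G_x)$. So $D_xX=0$, the object $X$ is finite-dimensional, and it maps non-trivially to only finitely many $x^\lambda K$.

On the other hand, each $x^\lambda K$ is isolated among the closed points. It is the only closed point that receives no non-zero morphism from the kernel of $K\langle\Psi\rangle\to x^\lambda K$, $[u]\mapsto u^\lambda$.
\end{remark}

\section{Simple representations over \texorpdfstring{$\Kd$}{Kd}}
Let $K=\Kd$. Theorem~\ref{T-simple}(2) is contained in Theorem~\ref{T-fd}(2).

In the variables $u'=1/(u-x)$ of Lemma~\ref{restriction}, one has $e^{-1}=z'-y'$. So Theorems~\ref{T-fd}(2) and \ref{T-simple}(1), in the case $\mathrm c$, show that the simple objects of $\Sm_K(G_x)$ are the pairwise non-isomorphic lines $e^mK$. By definition, $\mathcal J_m=\Ind_x(e^mK)$. Let $A$ be as in Corollary~\ref{A}.

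\begin{lemma}\label{HomJ}
The space $\Hom(\mathcal J_m,A)$ is isomorphic to the space of polynomials in $F_x[x]$ of degree $\le-2m$.
\end{lemma}
\begin{proof}
By \eqref{lines}, it consists of those $f\in L_x=F_x(x)$ for which $fe^m\in A$. The variety $H_K$ is that of the triples $(x,y,z)$ of distinct points of $\mathbb P^1_K$. On it, $e$ has a double pole along $x=\infty$, and no other zeros or poles. So $fe^m$ is regular exactly when $f$ is a polynomial of degree $\le-2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-simple}(3)]
Let $M$ be simple and infinite-dimensional. By Lemma~\ref{level0}, $D_xM\neq0$. Being finitely generated, $D_xM$ has a simple quotient $e^mK$. By adjunction, $M$ embeds into $\mathcal J_m$. By Lemma~\ref{induced}, each non-zero subobject of $\mathcal J_m$ has derivative $e^mK$. So it is infinite-dimensional and determines $m$. It remains to find the simple subobjects of $\mathcal J_m$.

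Let $\mathcal J_m^\circ$ be the common kernel of all morphisms $\mathcal J_m\to A$. A simple subobject of $\mathcal J_m$ cannot embed into the locally finite object $A$, so it lies in $\mathcal J_m^\circ$. Any proper quotient of $\mathcal J_m$ is finitely generated of level $\le0$, so it embeds into some $A^d$. Hence $\mathcal J_m^\circ$ lies in every non-zero subobject. Thus $\mathcal J_m^\circ$ is the socle of $\mathcal J_m$, and it is either simple or zero. We now apply Lemma~\ref{HomJ}.
\begin{itemize}
\item If $m>0$ then $\Hom(\mathcal J_m,A)=0$, so $\mathcal J_m^\circ=\mathcal J_m$.
\item If $m\le0$ and $F\neq k$ then $\mathcal J_m^\circ=0$, by Lemma~\ref{Vandermonde} with $C=K$ and $t\in F_x\sm k$.
\item If $m\le0$ and $F=k$ then $\mathcal J_m^\circ$ is the kernel of a morphism to $A^{1-2m}$. So $V:=\mathcal J_m/\mathcal J_m^\circ$ is finite-dimensional, and $\mathcal J_m^\circ\neq0$. By Corollary~\ref{A}, $\dim_KV=\dim_k\Hom(V,A)=1-2m$.\qedhere
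\end{itemize}
\end{proof}

\end{document}
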